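# Fock's dimer model on arbitrary minimal graphs: Gibbs measures, height variance and the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutillier, Cimasoni and de Tilière constructed local Gibbs measures for Fock's elliptic dimer model on minimal graphs satisfying a periodic extension condition. They described the phases under a further regularity condition. We remove both conditions, in every genus. We determine the variance of every height difference up to an additive constant that depends only on the curve, uniformly across the three phases. We also prove that height correlations converge to those of the Gaussian free field at a rate independent of the graph and its angles.

## 1. Introduction

Fock's dimer model [9] is defined by an M-curve $\Sigma$ of genus $g$, a point $t\in\mathbb R^g/\mathbb Z^g$, an infinite minimal graph $G$, and a monotone angle map $\boldsymbol\alpha\in X_G$. The ovals $A_0,\dots,A_g$ bound one half $\Sigma^+$ of $\Sigma$, and $\boldsymbol\alpha$ sends the train-tracks of $G$ to $A_0$. The Kasteleyn operator $\mathsf K$ has explicit local inverses $\mathsf A^u$, indexed by the points $u\in\overline{\Sigma^+}$ that are not angles. Definitions are in §2.

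We work with graphs in which vertices of degree 2 have been shrunk, an operation that does not change the model [1, §7]. Thus **all degrees are finite and at least 3**.

### Previous results

For periodic weights, the ergodic Gibbs measures and their phases were found by Kenyon, Okounkov and Sheffield [11]. They are given by the operators $\mathsf A^u$, by [1] in genus 1 and [2] in higher genus.

Without periodicity, it is not clear that $\mathsf A^u$ produces nonnegative probabilities. De Tilière [6] treated one inverse on isoradial graphs in genus 0, by periodic approximation. The main theorem on Gibbs measures in [1] treats genus 1 under the following condition, conjectured there to hold always.

> $(*)$ Every finite simply connected subgraph of $G$ embeds, with its angles, in a periodic minimal graph.

The description of the phases in [1, §6.2], including the Gaussian free field (GFF) limit, also requires a condition $(\diamondsuit)$. It asks that the angles of tracks crossing a path in opposite directions stay uniformly apart.

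I know of no later work removing either condition. The results of [4, 14] concern finite subgraphs of periodic graphs. The general GFF theorem for t-embeddings [5] assumes the regularity conditions Lip and Exp-Fat, together with bounds on the inverse Kasteleyn matrix.

### New results

In all three theorems, $g\ge0$, $G$, $\boldsymbol\alpha\in X_G$ and $t$ are arbitrary.

**Theorem A.** For every $u\in\overline{\Sigma^+}$ that is not an angle, there is a Gibbs measure $\mathbb P^u$ for the weights $|\mathsf K|$ such that, for distinct edges $e_i=w_ib_i$,
$$\mathbb P^u(e_1,\dots,e_k)=\prod_i\mathsf K_{w_i,b_i}\,\det\big(\mathsf A^u_{b_i,w_j}\big)_{i,j}.\tag{1}$$

Let $h$ be the centred height function and $d$ the discrete Abel map. For a face $f$, let $\Psi_u(f)$ be the value at $u$ of the normalised differential with residue divisor $d(f)$. In genus 1 this is the realization of [1, §3.3], up to a constant factor and a bounded error. Let $\delta(u)$ be the distance from $u$ to $\partial\Sigma^+$.

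**Theorem B.** There is a constant $C$, depending only on $\Sigma$, such that for all $u$ as above and all faces $f,f'$,
$$\Big|\operatorname{Var}_u\big(h(f)-h(f')\big)-\frac1{\pi^2}\log\big(1+\delta(u)\,|\Psi_u(f)-\Psi_u(f')|\big)\Big|\le C.$$

**Theorem C.** Fix $u\in\Sigma^+$ and $k\ge2$. There are $R_0,C$, depending only on $\Sigma,u,k$, with the following property. Let $f_i,f_i'$ be faces for $1\le i\le k$, and put $z_i=\Psi_u(f_i)$, $z_i'=\Psi_u(f_i')$. Suppose $z_i'$ is joined to $z_i$ by a polygonal path in $\mathbb C$ of length at most $L$, and these paths are at mutual distance at least $R\ge R_0$. Then the joint cumulant $\kappa_k$ of the variables $h(f_i)-h(f_i')$ satisfies
$$\Big|\kappa_k-\frac{\mathbf 1_{k=2}}{2\pi^2}\log\frac{|z_1-z_2'|\,|z_1'-z_2|}{|z_1-z_2|\,|z_1'-z_2'|}\Big|\le\frac{C\,(1+L/R)^k}{R}.$$

Thus all correlation functions of height increments converge, at large scales, to those of the GFF with covariance $-\frac1{2\pi^2}\log|z-z'|$. The graph and the angles may vary arbitrarily with the scale.

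These theorems give the phase diagram in the sense of [11]:

- For $u\in A_0$ the measure is frozen.
- On the other ovals the height variance is always bounded.
- For $u\in\Sigma^+$ the variance is unbounded exactly when $\Psi_u$ is unbounded.

The last condition is needed: §8 gives a minimal graph with no liquid phase at all.

The main new ingredients are a periodic extension built from weakly separated collections [12], a Poisson equation for the variance as a function of $u$, and the univalence of certain abelian integrals. Univalence takes the place of $(\diamondsuit)$.

## 2. Setting

### The curve

An M-curve is a compact Riemann surface of genus $g$ with an antiholomorphic involution fixing $g+1$ circles. By Koebe's uniformisation, we realise $\Sigma^+$ as the upper half-plane minus $g$ disjoint closed discs. Then $A_0=\mathbb R\cup\{\infty\}$, and we arrange that $\infty$ is not an angle. Let $\Sigma^\circ$ be the union of $\Sigma^+$, $A_0$ and the mirror image of $\Sigma^+$. Distances and norms of forms are measured in the spherical metric, so $\infty$ plays no special role in estimates.

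We use the following standard facts [8], [2, §2].

- The Abel map, based on $A_0$ and normalised along $A_1,\dots,A_g$, is defined on $\Sigma^\circ$ modulo $\mathbb Z^g$ and commutes with conjugation.
- The theta function $\theta$ is even, $\mathbb Z^g$-periodic and positive on $\mathbb R^g$. Points and divisors inside $\theta$ stand for their Abel images.
- The prime form $E(u,v)$ is real and antisymmetric, has weight $-\frac12$ in each variable, and is holomorphic up to the boundary of $\Sigma^\circ\times\Sigma^\circ$. It vanishes only when $u,v$ are the same point of $\Sigma$, and then simply. Moreover $E(u,v)=(v-u)(1+O((v-u)^2))$.

For $g=0$, we have $\theta=1$ and $E=v-u$.

For a divisor $D$ on $A_0$, put $E_D(u)=\prod_aE(a,u)^{D(a)}$. If $\deg D=0$, then $d\log E_D$ is the differential on $\Sigma$ with residues $D$ and zero periods along $A_1,\dots,A_g$. It is real along every oval. We call $D$ *separated* if its positive points and its negative points lie in two disjoint arcs.

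### The graph

The graph $G$ is planar and bipartite, with bounded faces. Its tracks are oriented with white vertices on their left. *Minimal* means that no track crosses itself and no two tracks cross twice in the same order. The set $X_G$ consists of the maps from tracks to $A_0$ that respect the cyclic order at infinity and give distinct angles to intersecting or antiparallel tracks [1, §2.1].

Let $\mathbf d$ assign to each vertex and face a formal sum of tracks. It vanishes at a base face and increases by $T$ when $T$ is crossed from left to right. Replacing tracks by their angles gives the divisor $d$. An edge $wb$ with angles $(\alpha,\beta)$ has $d(b)=d(w)+\alpha+\beta$, and its two faces satisfy
$$d(f_\alpha)=d(w)+\alpha,\qquad d(f_\beta)=d(w)+\beta.$$
We set $h(f_\beta)-h(f_\alpha)=\mathbf 1_{wb}-\mathbb P^u(wb)$ and $\Psi_u(f)=\partial_u\log E_{d(f)}(u)$.

We use only two properties of $\boldsymbol\alpha\in X_G$.

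**(H1)** [3, Lemma 8] The angles around a vertex are distinct. The positively oriented arcs $(\alpha,\beta)$ of its successive edges are consecutive and tile $A_0$.

**(H2)** [1, §3.4] Let $x,y$ be vertices or faces. The angles of the tracks with coefficient $+1$ in $\mathbf d(x)-\mathbf d(y)$, and the angles of those with coefficient $-1$, lie in two disjoint arcs.

Note that tracks with opposite coefficients intersect or are antiparallel, so their angles never cancel. In particular, $d(x)-d(y)$ is separated, and it vanishes only if $\mathbf d(x)=\mathbf d(y)$.

### The operators

Define
$$\mathsf K_{w,b}=\frac{E(\alpha,\beta)}{\theta(t+d(f_\alpha))\,\theta(t+d(f_\beta))},$$
$$\psi_b(u)=\frac{\theta(t+d(b)-u)}{E_{d(b)}(u)},\qquad \psi_w^*(u)=\theta(t+d(w)+u)\,E_{d(w)}(u).$$
Then $\psi_b\psi^*_w\,du$ is a real meromorphic form on $\Sigma$ whose poles are the negative points of $d(w)-d(b)$. Up to gauge, these are the operator and the forms $g_{b,w}$ of [1, 2].

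For a face $f$, put
$$S_f(u,v)=\frac{\theta(t+d(f)+v-u)}{\theta(t+d(f))\,E(u,v)}\,\frac{E_{d(f)}(v)}{E_{d(f)}(u)}.$$
Each product $S_f(u,v)S_{f'}(v,u)\,du\,dv$ is single-valued on $\Sigma\times\Sigma$. Fay's trisecant identity, used in a similar way in [1, 2, 4], reads
$$\mathsf K_{w,b}\,\psi_b(u)\,\psi_w^*(v)=S_{f_\beta}(u,v)-S_{f_\alpha}(u,v).\tag{2}$$
Summing around $w$ gives $\mathsf K\psi=0$.

**Lemma 1.** Let $D=d(w)-d(b)$ for any black $b$ and white $w$. There is a unique component $I_{b,w}$ of $A_0\setminus\{D<0\}$ that contains all positive points of $D$, and all angles around $b$ or $w$ that are not negative points of $D$.

*Proof.* Let $\gamma$ be such an angle. Then $D+\gamma$ is separated by (H2) and has the same negative points as $D$. If $D$ has a positive point, $\gamma$ therefore lies in the same component as that point.

Otherwise $D=-p-q$. Since degrees are at least 3, there are angles $\gamma$ at $b$ and $\gamma'$ at $w$ outside $\{p,q\}$. For any such pair, $D+\gamma+\gamma'$ is separated, so $\gamma$ and $\gamma'$ lie in the same component. ∎

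For $x\in A_0$, let $\mathcal C^u_x$ be a contour from $\bar u$ to $u$ formed by a path in $\Sigma^+$ from $x$ to $u$ and its mirror image. Set
$$\mathsf A^u_{b,w}=\frac1{2\pi i}\int_{\mathcal C_x^u}\psi_b\psi_w^*=\frac1\pi\operatorname{Im}\int_x^u\psi_b\psi_w^*,\qquad x\in I_{b,w}.\tag{3}$$
The choice of path is irrelevant, since periods around an oval cancel between the two halves of the contour. This is the operator of [1, 2]. Lemma 1 makes the contour explicit also when $D$ has no positive point.

### Two quoted theorems

**(Per)** ([11]; [1, §5.5] for $g=1$; [2] for $g\ge1$.) Suppose $g\ge1$, and that $G$, $\boldsymbol\alpha$ and the Abel image of $d$ in $\mathbb R^g/\mathbb Z^g$ are doubly periodic. For each $u\in\overline{\Sigma^+}$ that is not an angle, $\mathsf K$ has a two-sided inverse $\mathsf B^u$ for which (1) defines a Gibbs measure. The entry $\mathsf B^u_{b,w}$ is given by (3) whenever $d(w)-d(b)$ has a positive point.

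Two $m$-subsets $I,J$ of $\mathbb Z/2m$ are *weakly separated* if $I\setminus J$ and $J\setminus I$ lie in disjoint cyclic intervals.

**(OPS)** ([12, Theorem 1.5 and §9].) Let $m\ge2$. Every maximal collection $\mathcal F$ of pairwise weakly separated $m$-subsets of $\mathbb Z/2m$ labels the faces of a bipartite graph $\Gamma$ in a disc, with $2m$ legs and the following properties.

- Its strands join opposite legs and satisfy the minimality conditions. A face label contains $i$ exactly when the face lies on the black side of the strand ending at leg $i$. The boundary faces are labelled by the cyclic intervals.
- Its white vertices are the $(m-1)$-sets contained in at least three members of $\mathcal F$. Its black vertices are the $(m+1)$-sets containing at least three members. These members are the surrounding faces, in cyclic order.
- Vertices $S$ and $S\cup\{i,j\}$, with $S\cup\{i\},S\cup\{j\}\in\mathcal F$, are joined by an edge separating these two faces.
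- If $p_1,\dots,p_{2m}$ are the successive vertices of a strictly convex polygon, then $I\mapsto\sum_{i\in I}p_i$ embeds the dual complex in the plane, with convex cells.

We reflect the pictures of [12], so that white vertices lie on the left of strands and legs are numbered counterclockwise.

## 3. Proof of Theorem A

**Lemma 2.** The map $d$ is injective on white vertices and on black vertices.

*Proof.* Suppose $d(w)=d(w')$, and let $w'b$ be an edge with angles $(\alpha,\beta)$. A third angle at $b$ shows that $I_{b,w}$ is the arc $(\beta,\alpha)$. Hence no angle at $w$ lies in $(\alpha,\beta)$. By (H1) at $w'$, every angle at $w$ is then an angle at $w'$. Applying (H2) to the corresponding faces shows that the tracks coincide too. So $w$ and $w'$ lie along a common track, of angle $a$ say.

From one white vertex of this track to the next, $d$ changes by $\gamma-\gamma'$. Here $\gamma$ and $\gamma'$ are the successor and predecessor of $a$ at the intermediate black vertex, so $\gamma<\gamma'$ in $A_0\setminus\{a\}$. Pairing $d$ with an increasing function on $A_0\setminus\{a\}$ gives a strictly monotone sequence. Therefore $w=w'$. Black vertices are treated symmetrically. ∎

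**Lemma 3.** We have $\mathsf K\mathsf A^u=\mathrm{Id}$. In the situation of (Per), $\mathsf A^u=\mathsf B^u$.

*Proof.* If $w'\ne w$, then $d(w)-d(w')$ has a positive point $p$, by Lemma 2. For each $b\sim w'$, either $d(w)-d(b)$ is positive at $p$, or it vanishes at $p$ and $p$ is an angle at $b$. So $p\in I_{b,w}$ for all $b\sim w'$, and $\mathsf K\psi=0$ gives $(\mathsf K\mathsf A^u)_{w',w}=0$.

Since $\mathsf K\psi=0$, the entry $(\mathsf K\mathsf A^u)_{w,w}$ does not depend on $u$. For an edge $wb$, the form $\mathsf K_{w,b}\psi_b\psi_w^*$ has residue $1$ at $\beta$ and $-1$ at $\alpha$. Hence
$$\mathsf K_{w,b}\mathsf A^u_{b,w}=\mathbf 1_{u\in(\alpha,\beta)}\qquad(u\in A_0).\tag{4}$$
By (H1), these numbers sum to 1 around $w$.

In the periodic case there are finitely many angles. By Lemma 2 and (Per), each column of $\mathsf A^u-\mathsf B^u$ has finite support. It lies in $\ker\mathsf K$, so it vanishes because $\mathsf B^u\mathsf K=\mathrm{Id}$. ∎

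**Proposition 4.** Let $\Lambda$ be a finite set of vertices of $G$, and fix $u$. There is a periodic minimal graph $G'$, with degrees at least 3, containing a copy of $\Lambda$ with exactly the same incident edges. There are angle maps $\boldsymbol\alpha^{(n)}\in X_{G'}$, each satisfying the periodicity hypotheses of (Per), such that:

- the divisors $d$ on $\Lambda$ and its adjacent faces converge to those of $G$;
- the entries of $\mathsf K$ and $\mathsf A^u$ indexed by $\Lambda$ converge to those of $G$.

*Proof.* **Step 1: completion in a disc.** Let $\Lambda^+$ consist of $\Lambda$ and its neighbours. Let $F$ consist of the base face and the faces adjacent to $\Lambda^+$. Finitely many tracks separate two faces of $F$. Order them cyclically by angle, breaking ties arbitrarily.

Label each element of $F\cup\Lambda^+$ by the set of these tracks that have it on their right. The face labels have a common size, and by (H2) they are pairwise weakly separated.

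Add dummy elements, each belonging to all labels or to none, with arbitrary new angles different from $u$. We may then assume that the face labels are $m$-subsets of $\mathbb Z/2m$, with $m\ge\max(2,2g)$. Let $a_i$ be the angle of $i$. Extend the face labels to a maximal weakly separated collection, and let $\Gamma$ be the graph given by (OPS).

Each vertex of $\Lambda^+$ has at least three adjacent faces, so its label is a vertex of $\Gamma$. This map is injective by Lemma 2. By (OPS), each edge at $v\in\Lambda$ gives an edge of $\Gamma$ separating the same two labels. These edges already close up into a full cycle of faces around $v$, so the image of $v$ has no other edge or leg.

**Step 2: periodisation.** Choose pairwise non-parallel primitive vectors $\xi_1,\dots,\xi_m\in\mathbb Z^2$ such that, with $\xi_{i+m}=-\xi_i$, the $2m$ vectors are in counterclockwise order. Draw all lines with these directions through points of $\mathbb Z^2$. This arrangement is periodic and locally finite.

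Replace each point where $j\ge2$ lines meet by a graph from (OPS) with $2j$ legs. Do this periodically, using $\Gamma$ at the points of $\mathbb Z^2$, with leg $i$ in direction $\xi_i$. Join the legs along the lines, and contract each joining edge whose ends have the same colour. Call the result $G'$.

A leg ends at the vertex labelled by the intersection or the union of two consecutive cyclic intervals, and this label determines the leg. So each vertex carries at most one leg, and the contracted edges are disjoint. Thus $G'$ is bipartite, with finite degrees at least 3.

Every line carries two tracks, one in each direction, and neither crosses itself. Tracks on different lines meet in at most one disc, where they satisfy the minimality condition. The two tracks on the same line visit the discs and joining edges in opposite orders, and satisfy the minimality condition within each disc. Hence $G'$ is minimal.

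Take distinct, cyclically ordered points $a_1',\dots,a'_{2m}\in A_0$, and give the angle $a_i'$ to all tracks of direction $\xi_i$. This defines an element of $X_{G'}$ [1, §5.1].

**Step 3: periodic weights.** The Abel image of $d$ is periodic under a finite-index sublattice as soon as
$$\sum_i\xi_i\otimes\operatorname{Abel}(a_i')\in\mathbb R^{2g}/\mathbb Z^{2g}$$
is rational. This is an analytic function of $a'$, with partial derivatives $\xi_i\otimes\omega(a_i')$, where $\omega$ is the vector of normalised holomorphic differentials.

The determinant of $(\xi_i\otimes v_i)_{i\le2g}$ is multilinear in $v_1,\dots,v_{2g}\in\mathbb R^g$. It is nonzero when $v_{2j-1}=v_{2j}$ is the $j$-th basis vector for each $j$. The vectors $\omega(a)$, $a\in A_0$, span $\mathbb R^g$. So our function is a submersion somewhere, hence on a dense open set. The $a'$ with rational image are therefore dense. Choose such $a'$, strictly cyclically ordered and tending to $a$.

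The divisors and the entries of $\mathsf K$ converge. For $b,w\in\Lambda$, take $x\in I_{b,w}$ to be one of the angles listed in Lemma 1. By (H2), no track with negative coefficient in $\mathbf d(w)-\mathbf d(b)$ has angle $x$. So $x$ also lies in the perturbed arc $I_{b,w}$ for large $n$, and (3) converges. ∎

When $\boldsymbol\alpha$ is injective, Steps 1 and 2 with $a'=a$ prove $(*)$ itself.

Step 1 also shows that **$d$ is injective on faces**. Indeed, suppose $d(f)=d(f')$, and put all vertices of both faces in $\Lambda$. Both boundaries map onto the boundary of the same face of $\Gamma$, so $f$ and $f'$ share a vertex. Then $f=f'$ by (H1).

*Proof of Theorem A.* Let $g\ge1$. By Proposition 4, Lemma 3 and (Per), the right side of (1), restricted to any finite set of edges, is a limit of inclusion probabilities of Gibbs measures. The limiting finite-dimensional laws are consistent, so they define a probability measure.

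The following two properties involve finitely many edges at a time, so they pass to the limit.

- Each vertex is almost surely covered exactly once.
- Two finite matchings covering the same vertices have inclusion probabilities proportional to their weights.

The second is the Gibbs property.

For $g=0$, remove a small disc from the half-plane and let its radius tend to zero. Then $\theta\to1$ and $E(u,v)\to v-u$, and the same limiting argument applies. ∎

By (4), $\mathbb P^u$ is deterministic for $u\in A_0$.

The constants in Theorems B and C do not depend on the graph or the angles. By Proposition 4, it suffices to prove these theorems in the periodic case. **In §§4–7, $G$ and $\boldsymbol\alpha$ are periodic.** No constant will depend on them.

## 4. An exact formula for the variance

Fix faces $f\ne f'$ and put $D=d(f)-d(f')$. Choose $x\in A_0$, not an angle, such that the negative points of $D$ precede its positive points in the linear order on $A_0\setminus\{x\}$.

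For a divisor $D'$ of degree zero, write $D'\succeq0$ if $\sum_{a>s}D'(a)\ge0$ for all $s$. If also $D'\ne0$, then the smallest point of its support is negative and the largest is positive.

**Lemma 5.** There is a dual path $f'=f_0,\dots,f_n=f$, crossing distinct edges $w_lb_l$ with angles $(\alpha_l,\beta_l)$, such that
$$\alpha_l<\beta_l,\qquad d(f_l)-d(f_{l-1})=\beta_l-\alpha_l.$$
Moreover, $x\in I_{b_l,w_{l'}}$ for all $l,l'$.

*Proof.* Identify $A_0$ with $\mathbb R/\mathbb Z$ so that $x=0$. Let $a<c$ be the extreme points of the support of $D$.

Crossing an edge of $f'$ changes $d$ by $j-i$, where $i$ and $j$ are the angles of the tracks separating $f'$ from the white and black ends of that edge. Let the edge run around $f'$ in the appropriate direction. By (H1), $i$ and $j$ have real lifts with $i<j<i+1$ that increase alternately: $i$ at black vertices and $j$ at white ones. On repeated turns they range from $-\infty$ to $+\infty$.

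Consider the step where $i$ jumps from some $i_0<a$ to a value $i\ge a$. Suppose $j>c$. Then $i_0<a<c<j<i_0+1$, and $D+i_0-j$ has signs $+,-,+,-$ at these four points. This divisor is $d(f)-d(f'')$ for a neighbour $f''$ of $f'$, which contradicts (H2). Hence $a\le i<j\le c$.

If this edge has angles $(i,j)$, cross it. If it has angles $(j,i)$, reach the same face by going around its white end, through edges whose arcs tile $[i,j]$.

The tail sums of $D$ are at least 1 on $[a,c)$. So the remaining divisor $D+i-j$ is again $\succeq0$, and it is separated by (H2). Its tail sums have decreased and there are finitely many angles, so the procedure terminates. It ends at $f$ because $d$ is injective on faces. Strict monotonicity shows that the edges are distinct.

For the last assertion, the case $l=l'$ is clear. Let $l\ne l'$, put $D'=d(w_{l'})-d(b_l)$, and let $p,q$ be its smallest and largest negative points. Suppose $x\notin I_{b_l,w_{l'}}$. Then this arc lies in $(p,q)$. By Lemma 1, the support of $D'$ and the angles $\alpha_l,\beta_l,\alpha_{l'},\beta_{l'}$ all lie in $[p,q]$.

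- If $l<l'$, then $D'+\alpha_l+\alpha_{l'}=d(f_{l'-1})-d(f_l)\succeq0$. But its largest support point is $q$, which is negative.
- If $l>l'$, then $-(D'+\beta_l+\beta_{l'})=d(f_{l-1})-d(f_{l'})\succeq0$. But its smallest support point is $p$, which is positive.

Both cases are contradictions. ∎

Up to a constant, $h(f)-h(f')$ counts the dimers among the edges $w_lb_l$. By (1), its variance $V(u)$ equals $\operatorname{tr}\mathsf L-\operatorname{tr}\mathsf L^2$, where $\mathsf L_{ll'}=\mathsf K_{w_l,b_l}\mathsf A^u_{b_l,w_{l'}}$.

All these entries use the same contour $\mathcal C=\mathcal C^u_x$, so (2) telescopes. With $Q=S_f-S_{f'}$, which is regular on the diagonal, we get
$$V(u)=\frac1{2\pi i}\int_{\mathcal C}Q(v,v)\,dv+\frac1{4\pi^2}\int_{\mathcal C}\int_{\mathcal C}Q(v,v')Q(v',v)\,dv\,dv'.$$
Differentiating in the endpoints gives
$$\partial_uV=\frac{Q(u,u)}{2\pi i}+\frac1{2\pi^2}\int_{\mathcal C}Q(u,v)Q(v,u)\,dv,\tag{5}$$
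$$-\pi^2\Delta V=2\,|Q(u,\bar u)|^2.\tag{6}$$

The function $V$ is bounded, and continuous on $\overline{\Sigma^+}$ away from the finitely many angles. It vanishes on $A_0$ by (4). By (3), it equals a constant $V_j$ on each oval $A_j$ with $j\ge1$.

## 5. Univalence

**Lemma 6.** Let $D\ne0$ be a separated divisor of degree zero. Then $\Phi=\log E_D$ is injective on $\Sigma^+$. Its image is a horizontal strip with the following slits removed:

- left half-lines, which are the images of the arcs between consecutive positive points;
- right half-lines, which are the images of the arcs between consecutive negative points;
- $g$ bounded horizontal segments, which are the images of $A_1,\dots,A_g$.

The half-lines and the sides of the strip have heights in $\pi\mathbb Z$.

*Proof.* The function $\Phi$ is single-valued because its periods vanish. Its imaginary part $\eta$ is constant on each of $A_1,\dots,A_g$. On $A_0$, it is a step function with values in $\pi\mathbb Z$, increasing at the negative points of $D$ and decreasing at the positive ones. The real part tends to $+\infty$ at the former and to $-\infty$ at the latter.

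Apply the argument principle to $\Phi-\zeta$, where $\operatorname{Im}\zeta$ is not a boundary height, indenting $A_0$ at the support of $D$. The ovals $A_1,\dots,A_g$ contribute nothing. The image of the indented $A_0$ meets the half-line $\zeta+\mathbb R_+$ only near negative points. Since $D$ is separated, this happens once if $\min\eta<\operatorname{Im}\zeta<\max\eta$, and never otherwise. Since $\Phi$ is open, it is injective, with the stated image. ∎

We record consequences of Koebe's theorems [13]. Let $u$ range over a fixed compact subset of $\Sigma^+$, put $N=|\Phi'(u)|$, and use the coordinate
$$\zeta=\Phi(v)-\Phi(u).$$
There is a constant $c>0$ such that, with $M=cN$, the following hold.

**(K1)** The inverse $v(\zeta)$ is defined on $|\zeta|<3M$. There it stays in a fixed compact subset of $\Sigma^+$ and satisfies $v^{(j)}=O(N^{-j})$.

**(K2)** If $|\zeta|\ge M/2$, then $v$ is at distance bounded below from $u$.

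Call a horizontal line in the $\zeta$-plane *good* if its open $\pi/2$-neighbourhood lies in the image. Among the lines in the strip with $\eta\in\pi(\mathbb Z+\frac12)$, all but at most $g$ are good. Cauchy's estimate, in a bounded coordinate on $\Sigma^+$, gives:

**(K3)** On a good line, $|dv/d\zeta|=O(1)$. Its left end is a positive point of $D$, and its right end is a negative point.

## 6. Proof of Theorem B

Keep $D,Q,V$ from §4, and let $\Phi=\log E_D$, $\eta=\operatorname{Im}\Phi$. Let $\eta_j$ be the value of $\eta$ on $A_j$ for $j\ge1$, and put $\eta_0=0$.

Fix a smooth positive function $y$ on $\Sigma^+$ equal to $\delta$ near the boundary. Fix a smooth partition of unity $\chi_0,\dots,\chi_g$ with $\chi_j=1$ near $A_j$. Put
$$\rho=y\,|d\Phi|,\qquad\ell=\log\rho,\qquad Y=\sum_j\chi_j\cos(2\eta-2\eta_j).$$
In Steps 1–3, derivatives and norms are spherical. Since $\Phi$ is univalent, $d\Phi$ has no zero and Bieberbach's inequality applies. Hence
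$$\Delta\ell=-y^{-2}+O(y^{-1}),\qquad|\nabla\ell|=O(y^{-1}),\qquad|\nabla\eta|=\rho/y.\tag{7}$$

### Step 1: the source term

For $e\in\mathbb R^g/\mathbb Z^g$, let
$$s_e(u)=\frac{y\,\theta(e+\bar u-u)}{\theta(e)\,E(u,\bar u)}.$$
This is smooth in $(e,u)$ up to the boundary, because $E(u,\bar u)$ vanishes simply there. It has norm $\frac12$ on the boundary, because $S_f(u,v)S_f(v,u)$ has singularity $-(u-v)^{-2}$ on the diagonal of $\Sigma\times\Sigma$.

With $e=t+d(f)$ and $e'=t+d(f')$, we have
$$y\,|Q(u,\bar u)|=|s_e\exp(-2i\eta)-s_{e'}|.$$
By (2), $Q(u,\bar u)$ is bounded near all but finitely many boundary points. Therefore $s_e\exp(-2i\eta_j)=s_{e'}$ on $A_j$. It follows that $y|Q(u,\bar u)|=|\sin(\eta-\eta_j)|+O(y)$ near $A_j$. Away from the boundary, $Q(u,\bar u)$ is uniformly bounded. So (6) gives
$$-\pi^2\Delta V=\frac{1-Y}{y^2}+O(y^{-1}).\tag{8}$$

### Step 2: near the boundary, $1-Y=O(\rho^2)$

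Let $x'\in A_j$ be the boundary point nearest to $u$. Map the unit disc conformally onto $\Sigma^+\cap B(x',2y)$, sending $0$ to $u$, and compose with $\Phi-\Phi(u)$. The result is a univalent function $F$ with $F(0)=0$ and $|F'(0)|\asymp\rho$.

Prawitz's theorem [13] gives $\int_{|z|=1}|F|^{1/4}\,|dz|\le C|F'(0)|^{1/4}$. The arc of the circle sent to $A_j$ has length bounded below, so it contains a point where $|F|\le C\rho$. At that point $\eta\equiv\eta_j$ modulo $\pi$. Thus $|\sin(\eta(u)-\eta_j)|\le C\rho$, as required.

### Step 3: comparison

Let $\chi$ be smooth, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Put
$$U=\chi(\ell)\Big(\ell-\frac{Y}{4\rho^2}\Big)=\log(1+\rho)+O(1).$$
Where $\rho\ge1$, (7) gives $|\nabla Y|=O(\rho/y)$ and $\Delta Y=-4\rho^2Y/y^2+O(\rho/y)$. Hence, where $\ell\ge1$,
$$-\Delta U=\frac{1-Y}{y^2}+O\Big(\frac1{\rho y^2}+\frac1y\Big).$$
Where $0\le\ell\le1$, we have $\Delta U=O(y^{-2})$. Where $\ell\le0$, we have $U=0$ and can use Step 2. With (8), this gives everywhere
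$$|\Delta(\pi^2V-U)|\le C\big(e^{-|\ell|}y^{-2}+y^{-1}\big).\tag{9}$$

The function $T(\ell)=\tanh(\varepsilon\ell)$ satisfies $|T''|\le2\varepsilon T'$. For a small fixed $\varepsilon$, (7) therefore gives
$$-\Delta T(\ell)\ge c\,e^{-|\ell|}y^{-2}-Cy^{-1}.$$
Also $-\Delta\sqrt y\ge c\,y^{-3/2}$ near the boundary. Adding to $T(\ell)$ suitable multiples of $\sqrt y$ and of a smooth function with negative Laplacian, and rescaling, we obtain a uniformly bounded function $H$ such that $-\Delta H$ dominates the right side of (9).

Let $\varpi_j$ be the harmonic measure of $A_j$, and put
$$\mathcal E=\pi^2V-U-\pi^2\sum_{j\ge1}V_j\varpi_j.$$
For each $D$, this function is bounded and tends to zero at all but finitely many boundary points. The functions $H\pm\mathcal E$ are superharmonic, so $|\mathcal E|\le2\sup|H|$. Thus
$$V=\frac1{\pi^2}\log(1+\rho)+\sum_{j\ge1}V_j\varpi_j+O(1).\tag{10}$$
It remains to prove that $V_j=O(1)$.

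### Step 4: a gradient bound

Fix a small closed disc $B\subset\Sigma^+$. We claim that $\partial_uV=O(1)$ for $u\in B$, provided $N=|\Phi'(u)|$ is large.

Use the coordinate $\zeta$ of §5. Choose a good line at height $\lambda_0\in[-M,-M/2]$, and put $v_0=v(i\lambda_0)$. The point $x$ of §4 maps to the bottom side of the strip. So the upper half of $\mathcal C$ can be chosen to run from $x$ to $v_0$ within $\{\operatorname{Im}\zeta<0\}$, and then vertically to $\zeta=0$.

Expanding $Q$ gives
$$Q(u,v)Q(v,u)=\frac1{E(u,v)^2}\Big(a_+\frac{E_D(v)}{E_D(u)}+a_-\frac{E_D(u)}{E_D(v)}-a_0\Big).\tag{11}$$
Here $a_\pm,a_0$ are uniformly bounded theta quotients. They satisfy
$$a_\pm=1\pm\mu(v-u)+O((v-u)^2),\qquad a_0=2+O((v-u)^2),$$
with $\mu=O(1)$.

By (K1), $(v-u)^{-2}dv=(\Phi'(u)\zeta^{-2}+O(1/N))\,d\zeta$. On the vertical segment, (11) times $dv$ is therefore
$$\Big(\Phi'(u)\frac{2\cosh\zeta-2}{\zeta^2}+2\mu\frac{\sinh\zeta}{\zeta}+O(1/N)\Big)d\zeta.$$
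Since $\int_0^\infty(2-2\cos s)s^{-2}\,ds=\pi$ and $|\lambda_0|\asymp N$, its integral is $i\pi\Phi'(u)+O(1)$. The mirror image of the segment contributes $O(1)$, because $|E_D(v)|=|E_D(u)|$ there.

On the remaining contour, from $\bar v_0$ to $v_0$, we treat the three terms of (11) separately. Each is a meromorphic form on $\Sigma$.

- The first has poles only at $u$ and at the negative points of $D$. Move its contour to the left half of the good line and its mirror image. The two upper paths, and the arc of $A_0$ joining them without passing a negative point, lie in $\{\operatorname{Im}\zeta<0\}$. So no residue at $u$ appears, and periods around ovals cancel by symmetry. By (K2) and (K3), the integral is $O(\int_0^\infty e^{-s}ds)=O(1)$.
- The second is treated in the same way, using the right half of the good line.
- The third has only a double pole at $u$, with zero residue. Use a symmetric contour of bounded length that stays away from $u$. Its integral is $O(1)$.

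Finally, $Q(u,u)=\Phi'(u)+O(1)$. So (5) gives
$$\partial_uV=\frac{\Phi'(u)}{2\pi i}+\frac{i\pi\Phi'(u)}{2\pi^2}+O(1)=O(1).$$

### Step 5: conclusion

Suppose $N$ is large on $B$. By Step 4 and (7), both $V$ and $\log(1+\rho)$ have bounded oscillation on $B$. By (10), so does $\sum_jV_j\varpi_j$. The functions $1,\varpi_1,\dots,\varpi_g$ are linearly independent on $B$, so $V_j=O(1)$.

For arbitrary $f,f'$, let $f''$ be the translate of $f$ by $n$ times a period. By Lemma 6, $\Psi_u(f'')-\Psi_u(f)$ is $n$ times a nowhere vanishing function. For large $n$, the bound just proved applies to $(f,f'')$ and to $(f',f'')$. The triangle inequality in $L^2$ then gives it for $(f,f')$. Now (10) proves Theorem B. ∎

## 7. Proof of Theorem C

Fix $u\in\Sigma^+$ and write $\Psi=\Psi_u$. We follow Kenyon's moment method [10], also used in [7]. The difficulty is that a dual path may be far longer than the distance between its endpoints. We therefore interpolate $h$ and integrate along paths in $\mathbb C$, in the spirit of the piecewise constant forms of [5].

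### A uniform contour estimate

**Lemma 7.** Let $D$ be separated of degree zero, let $Z=\partial_u\log E_D(u)$, and suppose $N=|Z|$ is large. Let $x_1,\dots,x_r\in A_0$ with $r\le4$. List the positive points of $D$ along their arc, with multiplicity.

There is a point $p$ in this list, at a position outside the first seven and the last seven, and a contour $\mathcal C^u_p$ with the following property. For every form $J=E_DF/\prod_jE(x_j,\cdot)$, with $F$ bounded and holomorphic on $\Sigma^\circ$,
$$\int_{\mathcal C^u_p}J=\frac{J(u)}Z-\frac{J(\bar u)}{\bar Z}+O\big(\|F\|_\infty\,|E_D(u)|\,N^{-2}\big).$$

*Proof.* Use the notation of §5. Mark the following heights in the $\zeta$-plane: zero, the heights of the bounded slits, and a one-sided boundary value of $\operatorname{Im}\zeta$ at each $x_j$. There are at most $g+5$ marks. Choose a good line of height $\lambda_0$ and a number $W\asymp N$ such that the band $[\lambda_0-W,\lambda_0+W]$ lies in $(-M,M)$ and contains no mark.

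Our path goes straight from $0$ to $-M+i\lambda_0$, and then follows the ray $-s+i\lambda_0$, $s\ge M$. We traverse it backwards and add its mirror image. The strip contains the disc $|\zeta|<3M$, and each entry of the list accounts for height $\pi$. So the endpoint $p$ is as required.

We claim that, along the ray,
$$\operatorname{dist}\big(v(-s+i\lambda_0),x_j\big)\ge c\,e^{-2\pi s/W}.\tag{12}$$
Fix a small $r_0$, and suppose this distance $r_1$ is less than $r_0$. For $r_1<\varrho<r_0$, the half-circle of radius $\varrho$ about $x_j$ meets the ray at a parameter at most $s$.

Suppose the image of this half-circle stayed within distance $W$ of the meeting point. Right half-lines at these heights lie to the right of the disc $|\zeta|<3M$. So both endpoints would lie on left half-lines with heights in the band. One arc of $A_0$ between the endpoints would then have all its heights in the band, by monotonicity.

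This arc and the half-circle bound one of the two pieces into which the half-circle cuts $\Sigma^+$. By the maximum principle, $\operatorname{Im}\zeta$ would stay in the band on that piece. (The holes cause no trouble, since $\operatorname{Im}\zeta$ is constant on them with zero flux.) But one piece contains $u$ and the other has $x_j$ on its boundary, so each carries a marked height. This is a contradiction.

Hence each half-circle has image length at least $W$ inside a fixed rectangle of area at most $2W(s+2W)$. Its own length is at most $\pi\varrho$. Cauchy–Schwarz, integration in $d\varrho/\varrho$, and injectivity give
$$W^2\log(r_0/r_1)\le2\pi W(s+2W).$$
This proves (12).

By (12) and (K3), the ray contributes at most
$$C\,\|F\|_\infty|E_D(u)|\int_M^\infty e^{-s+8\pi s/W}\,ds,$$
which is exponentially small in $N$. On the straight segment, $\operatorname{Re}\zeta\le-|\zeta|/\sqrt2$. There $J=e^\zeta P(\zeta)\,d\zeta$, where $P(0)=J(u)/Z$ and, by (K1), $P'=O(\|F\|_\infty|E_D(u)|N^{-2})$. This gives the first main term. The mirror image gives the second. ∎

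### Interpolation

Let $\mathsf p(a)=\partial_u\log E(a,u)$ for $a\in A_0$, so that $\Psi(f)=\sum_ad(f)(a)\,\mathsf p(a)$. Square brackets denote divided differences in $a$. In each estimate we first rotate $A_0$ so that the finitely many points involved stay away from $\infty$.

The numbers $\mathsf p[a_1,a_2]$ and $\mathsf p[a_1,a_2,a_3]$ are linearly independent over $\mathbb R$, even when some $a_i$ coincide. To see this, view a nontrivial real combination as a function of $u$. It is a nonzero real differential with at most three poles, counted with multiplicity, and zero periods on $A_1,\dots,A_g$. It has at most $2g+1$ zeros, with at least two on each of these ovals. This leaves no room for a conjugate pair $u,\bar u$.

Consequently $\mathsf p(A_0)$ is a strictly convex curve. By compactness, we also obtain:

**(I)** The affine function taking the values $\phi(a_i)$ at $\mathsf p(a_i)$, for $i=1,2,3$, has gradient $O(|\phi[a_1,a_2]|+|\phi[a_1,a_2,a_3]|)$.

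Triangulate each face of the dual graph by diagonals, and extend $\Psi$ affinely. The image triangles are nondegenerate and have bounded diameter. Their interiors are disjoint. Indeed, this holds by (OPS) for the graph $\Gamma$ of Proposition 4 with distinct angles, and it persists in the limit.

Hence $\Psi$ is an open injective map of the plane. By periodicity it is at bounded distance from a linear map, which is nonsingular by an area count. So $\Psi$ is proper, and is a homeomorphism onto $\mathbb C$. We may therefore regard $h$ and $S_\bullet(v,v')$ as piecewise affine functions on $\mathbb C$.

**Lemma 8.** Let a triangle be dual to a white vertex $w$, with corners of divisors $d(w)+a_i$. Let $f$ be the corner with $i=1$. On this triangle,
$$\nabla S(v,v')=\frac{E_{d(f)}(v')}{E_{d(f)}(v)}\,\frac{F(v,v')}{E(a_1,v')\,E(a_2,v)\,E(a_3,v)},$$
where $F$ is holomorphic and uniformly bounded on $\Sigma^\circ\times\Sigma^\circ$. For a black vertex $b$, with corners $d(b)-a_i$, the same holds with $v,v'$ exchanged in the last denominator.

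*Proof.* Write $S_a$ for the kernel with divisor $d(w)+a$. Fay's identity (2) holds for any two angles, and gives
$$S_a-S_{a_1}=\frac{E_{d(f)}(v')}{E_{d(f)}(v)\,E(a_1,v')}\,\phi(a),\qquad\phi(a)=\frac{(a-a_1)\,P(a)}{v-a}.$$
Here $P$ is holomorphic in $v,v'$ and uniformly smooth in $a$. We have
$$\phi[a_1,a_2]=\frac{P(a_2)}{v-a_2},\qquad\phi[a_1,a_2,a_3]=\frac{P[a_2,a_3]}{v-a_3}+\frac{P(a_2)}{(v-a_2)(v-a_3)}.$$
Both are bounded after multiplication by $E(a_2,v)E(a_3,v)$. Apply (I). The black case is symmetric. ∎

### Cumulants

Now let $z_i$ denote a running point on the $i$-th path. It lies in a triangle dual to a vertex $\nu_i$. Let $\hat f_i$ be a corner of this triangle. Then $dh(z_i)$ is a linear combination of centred indicators of edges at $\nu_i$. By (1), for distinct edges,
$$\kappa(\mathbf 1_{e_1},\dots,\mathbf 1_{e_k})=(-1)^{k-1}\sum_\sigma\prod_i\mathsf K_{w_i,b_i}\mathsf A^u_{b_i,w_{\sigma(i)}},$$
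where $\sigma$ runs over the $k$-cycles.

Fix $\sigma$. For each $i$, apply Lemma 7 to $D_i=d(\hat f_{\sigma(i)})-d(\hat f_i)$. The points $x_j$ are the at most four angles supplied by Lemma 8 for the first argument of $\nabla S$ at $z_i$ and the second argument at $z_{\sigma(i)}$. Here $Z_i=z_{\sigma(i)}-z_i+O(1)$.

The resulting contour is valid in (3) for all edges at $\nu_i$ and $\nu_{\sigma(i)}$ simultaneously. Indeed, $d(w_{\sigma(i)})-d(b_i)$ differs from $D_i$ by a divisor of total mass at most 6. So it retains a positive point among the first seven of $D_i$, a positive point among the last seven, and a negative point of $D_i$. Being separated, it has no negative point on the arc between those two positive points that contains $p$. Thus $p\in I_{b_i,w_{\sigma(i)}}$.

We can therefore take the linear combinations under the integrals. By (2),
$$\kappa\big(dh(z_1),\dots,dh(z_k)\big)=\frac{(-1)^{k-1}}{(2\pi i)^k}\sum_\sigma\int\!\cdots\!\int\prod_id_{z_i}S(v_i,v_{\sigma^{-1}(i)})\,dv_i.$$
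Apply Lemmas 7 and 8 in one variable at a time. The factors $|E_{D_i}(u)|$ multiply to 1, since $\sum_iD_i=0$. Write $z^+=z$ and $z^-=\bar z$. With an error $O(R^{-k-1})\prod_i|dz_i|$, the cumulant equals
$$\frac{(-1)^{k-1}}{(2\pi i)^k}\sum_\sigma\sum_{\epsilon\in\{\pm\}^k}\prod_i\frac{\epsilon_i\,d_{z_i}S\big(u^{\epsilon_i},u^{\epsilon_{\sigma^{-1}(i)}}\big)}{(z_{\sigma(i)}-z_i)^{\epsilon_i}}.\tag{13}$$

Expanding $S_f$ on the diagonal gives $d_zS(u,u)=dz+dq$. Here $q$ interpolates the bounded function $f\mapsto\omega(u)\cdot\nabla\log\theta(t+d(f))$. The function $S_f(u,\bar u)$, which plays the role of the origami map of [5], is also bounded, because $|E_{d(f)}(\bar u)|=|E_{d(f)}(u)|$. By Lemma 8, both interpolants have bounded gradient.

Integrate (13) along the $k$ paths. In any term containing $dq$, $dS(u,\bar u)$ or one of their conjugates, integrate by parts in that variable. Such a term is $O(L^{k-1}R^{-k}(1+L/R))$. This bound and the integrated error $O(L^kR^{-k-1})$ are both within the bound of the theorem.

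What remains is the integral of
$$2\operatorname{Re}\Big[\frac{(-1)^{k-1}}{(2\pi i)^k}\sum_\sigma\prod_i\frac{dz_i}{z_{\sigma(i)}-z_i}\Big].$$
For $k\ge3$ the sum vanishes. Indeed, inserting $k$ between $i$ and $j$ in a cycle on $\{1,\dots,k-1\}$ multiplies its term by $\frac1{z_k-z_i}-\frac1{z_k-z_j}$, and these factors sum to zero around the cycle.

For $k=2$ the expression is
$$-\frac1{2\pi^2}\operatorname{Re}\frac{dz_1\,dz_2}{(z_1-z_2)^2},$$
which integrates to the stated logarithm. ∎

## 8. A minimal graph with no liquid phase

Tile the hyperbolic disc by regular right-angled pentagons. Replace each vertex of the tiling by a small square, as in the square-octagon lattice. The resulting graph $G$ is trivalent with faces of degrees 4 and 10, so it is bipartite.

The edges of the tiling form complete geodesics, and each geodesic carries two opposite tracks. As in Step 2 of Proposition 4, $G$ is minimal. Identify the ideal boundary with $A_0$ by a Möbius map, and give each track its forward endpoint as its angle. This map belongs to $X_G$.

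Place the origin in a base pentagon. Crossing a geodesic with endpoints $a,a'$ changes $\Psi_u$ by $\pm(\mathsf p(a)-\mathsf p(a'))$. This is $O(e^{-r})$, where $r$ is the hyperbolic distance from the origin to the geodesic.

A geodesic at distance $r$ that meets a given ray from the origin passes within bounded distance of the point at distance $r$ on that ray. So, for each integer $n$, the ray meets boundedly many geodesics of the tiling with $r\in[n,n+1]$. Summing over $n$ shows that $\Psi_u$ is bounded.

By Theorem B, for every curve $\Sigma$ and every $u$,
$$\sup_{f,f'}\operatorname{Var}_u\big(h(f)-h(f')\big)<\infty.$$
The angle map is injective, so this graph satisfies $(*)$. Thus $(*)$ alone does not make interior points liquid in the sense of [11], and $\Psi_u$ cannot be replaced by graph distance in Theorem B.
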